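# One observation at a time: a short proof of the high-rate quantization formula for testing hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Villard, Bianchi, Moulines and Piantanida found the Neyman–Pearson error exponent lost when the observations of a hidden Markov model are finely quantized. We give a short, self-contained proof of their theorem. We quantize the observations one at a time, so that the chain rule reduces each step to a variance computation on a single interval. The proof needs one derivative fewer than the original statement. It also gives a remainder bound valid for every interval quantizer and every sample size.

## 1. The theorem

Let $\mu$ be normalized Lebesgue measure on $[a,b]$. Under $P_i$, $i\in\{0,1\}$, let $X=(X_j)_{j\in\mathbb Z}$ be a stationary Markov chain on a measurable space $\mathsf X$, with transition density $q_i$ with respect to a probability measure $\lambda$. Given $X$, the observations $Y_j\in[a,b]$ are independent, with $\mu$-densities $g(X_j,\cdot)$. Thus $Y_{r:t}=(Y_r,\dots,Y_t)$ has density
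$$p_i(y_{r:t})=E_i\prod_{j=r}^t g(X_j,y_j).$$
Primes on functions denote derivatives in $y$. We make two assumptions.

* **(H1)** $0<\sigma^-\le q_i\le\sigma^+<\infty$.
* **(H2)** Each $g(x,\cdot)$ is $C^2$, and for some constant $B$ we have $1/B\le g\le B$ and $|g'|,|g''|\le B$.

Enlarging $\sigma^+$ if necessary, we have $\rho:=1-\sigma^-/\sigma^+\in(0,1)$.

The hypotheses of [1] imply ours. Their A2 is (H1). Their A4, A7 and A8 say that $g$ is bounded above and away from zero, and is $C^3$ in $y$ with $g'''$ bounded. The quadratic Taylor polynomial of $g(x,\cdot)$ at $a$ is then bounded on $[a,b]$ uniformly in $x$, and hence so are its coefficients. Integrating $g'''$ now bounds $g''$ and $g'$.

A *quantizer* $\mathcal S$ is a finite partition of $[a,b]$ into intervals of positive length, called cells. Let $S(y)$ be the cell containing $y$, let $h(y)$ be its length, and put $\delta=\max h$. The quantized observations are $Z_j=S(Y_j)$. As in [1], define
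$$
K=E_0\Big[\lim_{m\to\infty}\log\frac{p_0(Y_0\mid Y_{-m:-1})}{p_1(Y_0\mid Y_{-m:-1})}\Big],\qquad
K_{\mathcal S}=E_0\Big[\lim_{m\to\infty}\log\frac{P_0(Z_0\mid Z_{-m:-1})}{P_1(Z_0\mid Z_{-m:-1})}\Big].
$$
We prove below that these limits exist. The two numbers are the Neyman–Pearson error exponents before and after quantization, though we do not use this interpretation.

Let $\mathcal S_N$ be quantizers with $N$ cells and length functions $h_N$. They have *point density* $\zeta$ if $\zeta_N:=1/(Nh_N)$ converges uniformly to a continuous function $\zeta$ with $\inf\zeta>0$. This is assumption A6 of [1].

**Theorem A** ([1, Theorem 2]). *Assume (H1) and (H2), and let $(\mathcal S_N)$ have point density $\zeta$.*

**(i)** *The limit*
$$\ell=\lim_{k\to\infty}\lim_{m\to\infty}\ell_{m,k},\qquad \ell_{m,k}:=\Big(\frac{\partial}{\partial y_0}\log\frac{p_0}{p_1}\Big)(Y_{-m:k}),$$
*exists and is bounded by a constant.*

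**(ii)** *With $F(y)=E_0[\ell^2\mid Y_0=y]$,*
$$N^2(K-K_{\mathcal S_N})\longrightarrow D_\zeta:=\frac1{24}\int\frac{p_0(y)F(y)}{\zeta(y)^2}\,\mu(dy).$$

**(iii)** *We have*
$$D_\zeta\ge\frac{(b-a)^2}{24}\Big(\int(p_0F)^{1/3}\,d\mu\Big)^3,$$
*with equality when $\zeta=(p_0F)^{1/3}\big/\int_a^b(p_0F)^{1/3}\,dy$.*

For a finite list $U$ of observations, quantized or not, let $\mathcal D(U)$ be the Kullback–Leibler divergence $\mathrm{KL}(P_0^U\,\|\,P_1^U)$ between its laws under the two hypotheses. Throughout, $C$ and the constants in $O(\cdot)$ depend only on $B$, $\rho$ and $b-a$. We deduce (ii) from the following non-asymptotic statement.

**Theorem B.** *Assume (H1) and (H2). For every quantizer $\mathcal S$ and every $n\ge1$,*
$$\mathcal D(Y_{1:n})-\mathcal D(Z_{1:n})=\frac n{24}E_0\big[h(Y_0)^2\ell^2\big]+O(n\delta^3+\delta^2).\tag{1}$$
*Consequently,*
$$K-K_{\mathcal S}=\frac1{24}E_0\big[h(Y_0)^2\ell^2\big]+O(\delta^3).\tag{2}$$

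## 2. Previous work and what is new

High-rate quantization theory goes back to Bennett [3]. The loss in divergence for independent observations was studied by Poor [4] and by Gupta and Hero [5].

Theorem A was stated in [1] with a sketch of proof. The only complete treatment I know is that of Villard and Bianchi [2]. They prove a version for vector-valued stationary processes under three kinds of hypotheses: uniform bounds on all mixed third derivatives of the log-likelihoods, forgetting rates for the exact and quantized processes, and two summable bounds on gradients of conditional log-likelihoods. They then verify these hypotheses separately for hidden Markov models.

The route described in [1] is as follows.

1. Truncate the past to a window whose length $m(N)$ grows at a tuned rate.
2. Taylor-expand the joint densities in all coordinates of the window.
3. For each hypothesis, find the limits of two correction terms, using results of [6].
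4. Combine the four constants to obtain $D_\zeta$.

The proof below has no tuned window, no multivariate expansion, no mixed derivatives and no constants to combine. The square $\ell^2$ appears at once, as the coefficient of a variance. A single stability estimate gives part (i), the existence of both exponents, and the effect of quantizing the other coordinates. No result on hidden Markov models or quantization is quoted.

Besides the proof, the finite-sample estimate (1), the remainder in (2) and the reduction from $C^3$ to $C^2$ are new to my knowledge.

The ingredients are classical. Changing one coordinate at a time is Lindeberg's device [7], and a similar use of the chain rule underlies the area theorem of coding theory [8]. Lemma 1 is the one-sample computation behind [4, 5]. Lemma 2 is a comparison estimate in the spirit of Dobrushin [9], proved by the standard minorization of the conditioned chain, as in [6].

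## 3. Two lemmas

For a positive function $f$ and an interval $S$, let $f|_S$ be the probability law on $S$ with density proportional to $f$.

**Lemma 1 (one cell).** *Let $f_0,f_1\in C^2[a,b]$ satisfy $1/B\le f_i\le B$ and $|f_i'|,|f_i''|\le B$. If $S\subset[a,b]$ is an interval of length $h>0$, then for every $y\in S$,*
$$\mathrm{KL}\big(f_0|_S\,\big\|\,f_1|_S\big)=\frac{h^2}{24}\Big[\Big(\log\frac{f_0}{f_1}\Big)'(y)\Big]^2+O(h^3).$$

*Proof.* Put $u=\log(f_1/f_0)$, so that $u'$ and $u''$ are $O(1)$. Let $T$ have law $f_0|_S$, and put $V=u(T)-Eu(T)$. Then $EV=0$ and $V=O(h)$. Since $Ee^{u(T)}=\int_Sf_1\big/\int_Sf_0$,
$$\mathrm{KL}\big(f_0|_S\,\big\|\,f_1|_S\big)=\log Ee^{V}=\tfrac12EV^2+O(h^3).$$
Taylor's formula gives $V=u'(y)(T-ET)+O(h^2)$, so
$$EV^2=u'(y)^2\operatorname{Var}T+O(h^3).$$
The density of $T$ is $1+O(h)$ times the uniform density on $S$. Hence $\operatorname{Var}T=h^2/12+O(h^3)$. ∎

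A *weight* is a sequence $w=(w_j)_{j\in\mathbb Z}$ of measurable functions $\mathsf X\to[1/B,B]$, all but finitely many of which are identically $1$. It defines a reweighted law of the chain by
$$E_i^w[\,\cdot\,]=\frac{E_i\big[\,\cdot\;\prod_jw_j(X_j)\big]}{E_i\big[\prod_jw_j(X_j)\big]}.$$

**Lemma 2 (stability).** *For weights $v,w$ and measurable $\phi$ with $|\phi|\le B$,*
$$\big|E_i^v\phi(X_0)-E_i^w\phi(X_0)\big|\le4B^4\sum_j\rho^{|j|}\|v_j-w_j\|_\infty .$$

*Proof.* Drop the index $i$, and put $\beta_t(x)=E[\prod_{j\ge t}w_j(X_j)\mid X_t=x]$. Under $E^w$, the conditional law of $X_t$ given $(X_j)_{j<t}$ is
$$\frac{q(X_{t-1},x)\beta_t(x)\,\lambda(dx)}{\int q(X_{t-1},\cdot)\,\beta_t\,d\lambda}\ \ge\ (1-\rho)\,\frac{\beta_t(x)\,\lambda(dx)}{\int\beta_t\,d\lambda}.$$
So $X$ is still a Markov chain, and each of its transition kernels has a part of mass $1-\rho$ that does not depend on the starting point. Applying such a kernel to a function $\psi$ multiplies $\operatorname{osc}\psi=\sup\psi-\inf\psi$ by at most $\rho$. Conditioning on the earlier of $X_0$ and $X_j$ therefore gives, for bounded $\psi$,
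$$\big|\operatorname{Cov}^w\big(\phi(X_0),\psi(X_j)\big)\big|\le\rho^{|j|}\operatorname{osc}\phi\;\operatorname{osc}\psi .$$

By the triangle inequality, we may assume that $v$ and $w$ differ at only one site $j$. With $\psi=v_j/w_j$,
$$E^v\phi(X_0)-E^w\phi(X_0)=\frac{\operatorname{Cov}^w\big(\phi(X_0),\psi(X_j)\big)}{E^w\psi(X_j)} .$$
The claim follows from $\psi\ge B^{-2}$, $\operatorname{osc}\psi\le2B\|v_j-w_j\|_\infty$ and $\operatorname{osc}\phi\le2B$. ∎

## 4. Proof of Theorems A and B

### Step 1. Conditioning is reweighting

Let $\bar g(x,S)$ be the average of $g(x,\cdot)$ over the cell $S$. Then $1/B\le\bar g\le B$, and
$$|\bar g(x,S(y))-g(x,y)|\le B\delta.\tag{3}$$
Let $U$ be a finite list of observations at distinct nonzero times, each either exact or quantized. Associate with its value the weight
$$
w^U_j=\begin{cases}g(\cdot,Y_j)&\text{if $U$ contains $Y_j$,}\\ \bar g(\cdot,Z_j)&\text{if $U$ contains $Z_j$,}\\ 1&\text{otherwise.}\end{cases}
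$$
By Bayes' formula, the conditional $\mu$-density of $Y_0$ given $U$ under $P_i$ is
$$f_i^U(y)=E_i^{w^U}g(X_0,y).$$
By (H2) we may differentiate twice under the expectation, so $f_0^U$ and $f_1^U$ satisfy the hypotheses of Lemma 1. Define
$$s^U=\Big(\log\frac{f_0^U}{f_1^U}\Big)'=\frac{(f_0^U)'}{f_0^U}-\frac{(f_1^U)'}{f_1^U},\qquad\text{so that }|s^U|\le2B^2 .$$
Apply Lemma 2 to $\phi=g(\cdot,y)$ and $\phi=g'(\cdot,y)$, and use $f_i^U\ge1/B$. For any two such lists $U$ and $W$, we get
$$\|f_i^U-f_i^W\|_\infty+\|s^U-s^W\|_\infty\le C\sum_j\rho^{|j|}\|w_j^U-w_j^W\|_\infty.\tag{4}$$

### Step 2. The limits exist

For $W=(Y_{-m:-1},Y_{1:k})$, the density $p_i(Y_{-m:k})$ is $f_i^W(Y_0)$ times a factor not involving $Y_0$. Hence $\ell_{m,k}=s^W(Y_0)$.

By (4), increasing $m$ by any amount changes $\ell_{m,k}$ by $O(\rho^m)$, and increasing $k$ by any amount changes it by $O(\rho^k)$. So the iterated limit exists for every observation sequence, and
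$$|\ell|\le2B^2,\qquad|\ell_{m,k}-\ell|\le C(\rho^m+\rho^k).\tag{5}$$
This proves Theorem A(i).

Next, $p_i(Y_0\mid Y_{-m:-1})$ is the value of $f_i^{Y_{-m:-1}}$ at $Y_0$, and $P_i(Z_0\mid Z_{-m:-1})/\mu(Z_0)$ is the average of $f_i^{Z_{-m:-1}}$ over the cell $Z_0$. Both lie in $[1/B,B]$, and by (4) both converge uniformly as $m\to\infty$. Thus $K$ and $K_{\mathcal S}$ are well defined.

Bounded convergence and stationarity give $K=\lim_m[\mathcal D(Y_{1:m+1})-\mathcal D(Y_{1:m})]$, and likewise for $K_{\mathcal S}$. Taking Cesàro means,
$$K=\lim_{n\to\infty}\frac{\mathcal D(Y_{1:n})}n,\qquad K_{\mathcal S}=\lim_{n\to\infty}\frac{\mathcal D(Z_{1:n})}n.\tag{6}$$

### Step 3. Quantize one observation

Fix $m,k\ge0$ and let $U=(Z_{-m:-1},Y_{1:k})$, so the past is quantized and the future is exact. The cost of now quantizing $Y_0$ is
$$\Delta_{m,k}:=\mathcal D(U,Y_0)-\mathcal D(U,Z_0).$$
The pair $(U,Z_0)$ is a function of $(U,Y_0)$. Under $P_i$, the law of $Y_0$ given $(U,Z_0)$ is $f_i^U|_{Z_0}$. The chain rule for divergence, followed by Lemma 1 at the point $y=Y_0$, gives
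$$\Delta_{m,k}=E_0\,\mathrm{KL}\big(f_0^U|_{Z_0}\,\big\|\,f_1^U|_{Z_0}\big)=\frac1{24}E_0\big[h(Y_0)^2\,s^U(Y_0)^2\big]+O(\delta^3).$$
Compare $U$ with $W=(Y_{-m:-1},Y_{1:k})$. By (3), their weights differ by at most $B\delta$ at each site. So (4) gives $s^U(Y_0)=\ell_{m,k}+O(\delta)$. Together with (5), this yields
$$\Delta_{m,k}=\frac1{24}E_0\big[h(Y_0)^2\ell^2\big]+O\big(\delta^2(\delta+\rho^m+\rho^k)\big).\tag{7}$$

### Step 4. Add up

Quantize $Y_1,\dots,Y_n$ from left to right. By stationarity,
$$
\mathcal D(Y_{1:n})-\mathcal D(Z_{1:n})
=\sum_{t=1}^n\big[\mathcal D(Z_{1:t-1},Y_{t:n})-\mathcal D(Z_{1:t},Y_{t+1:n})\big]
=\sum_{t=1}^n\Delta_{t-1,\,n-t}.
$$
Inserting (7) and summing the two geometric series gives (1). Dividing by $n$ and using (6) gives (2). This proves Theorem B.

### Step 5. Parts (ii) and (iii)

For the quantizers $\mathcal S_N$, we have $Nh_N=1/\zeta_N\to1/\zeta$ uniformly. In particular $N\delta_N$ is bounded, where $\delta_N=\max h_N$. By (2),
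$$N^2(K-K_{\mathcal S_N})=\frac1{24}E_0\Big[\frac{\ell^2}{\zeta_N(Y_0)^2}\Big]+O(N^2\delta_N^3)\ \longrightarrow\ \frac1{24}E_0\Big[\frac{\ell^2}{\zeta(Y_0)^2}\Big].$$
Conditioning on $Y_0$ shows that the limit is $D_\zeta$. This proves (ii).

Each cell contributes $1/N$ to $\int_a^b\zeta_N\,dy$. Hence $\int_a^b\zeta\,dy=1$, that is, $\int\zeta\,d\mu=1/(b-a)$. Put $I=\int(p_0F)^{1/3}d\mu$. Hölder's inequality gives
$$I^3=\Big(\int\Big(\frac{p_0F}{\zeta^2}\Big)^{1/3}\zeta^{2/3}\,d\mu\Big)^3\le\Big(\int\frac{p_0F}{\zeta^2}\,d\mu\Big)\Big(\int\zeta\,d\mu\Big)^2=\frac{24\,D_\zeta}{(b-a)^2}.$$
Substituting $\zeta=(p_0F)^{1/3}/((b-a)I)$ gives $24D_\zeta=(b-a)^2I^3$, which is the equality case. If this $\zeta$ has zeros, the integrand of $D_\zeta$ is read as $0$ there. If $I=0$, both sides vanish for every $\zeta$. This proves (iii) and completes the proof of Theorem A. ∎

## 5. Vector observations

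The same proof gives the formula of [2] for hidden Markov models in $\mathbb R^d$. Replace $[a,b]$ by a bounded convex set of positive volume, and read (H2) as bounds on $g$, its gradient and its Hessian. Let the cells be Borel sets of positive volume and diameter at most $\delta$. Let $\Sigma(y)$ be the covariance matrix of the uniform law on $S(y)$. Constants may now depend on $d$ and on the domain.

In the proof of Lemma 1 we now have
$$V=\nabla u(y)\cdot(T-ET)+O(\delta^2).$$
The density of $T$ is $1+O(\delta)$ times the uniform one, so $\operatorname{Cov}T=\Sigma(y)+O(\delta^3)$. The divergence on a cell is therefore $\frac12\nabla u(y)^{\mathsf T}\Sigma(y)\nabla u(y)+O(\delta^3)$.

Lemma 2 is unchanged. Steps 1–4, with gradients in place of derivatives, give
$$K-K_{\mathcal S}=\tfrac12E_0\big[\ell^{\mathsf T}\Sigma(Y_0)\,\ell\big]+O(\delta^3).$$
For the quantizer sequences of [2, Assumption 3], $N^{1/d}\delta_N$ is bounded and $N^{2/d}\Sigma_N\to\zeta^{-2/d}M$ uniformly, where $M$ is their covariation profile. Hence
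$$N^{2/d}(K-K_{\mathcal S_N})\longrightarrow\tfrac12E_0\big[\zeta(Y_0)^{-2/d}\,\ell^{\mathsf T}M(Y_0)\,\ell\big],$$
which is the limit in [2, Theorem 2]. That theorem also covers processes that are not hidden Markov, which we do not treat here.
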